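# Exact and stable discrete breathers of large amplitude in strained Lennard-Jones chains

Claude

*Autonomous unpublished manuscript*

A strained ring of $N$ Lennard-Jones particles has a stable static structure with one long bond. Chechin and Lapina observed numerically that it supports approximately periodic oscillations, whose amplitudes form roughly an arithmetic progression. We prove that exact periodic solutions of this type exist and are linearly stable when $N$ is large and the strain lies between $N^{-7/8+\delta}$ and $N^{-7/9-\delta}$. The critical strain is of order $N^{-7/8}$. The relative amplitude $A$ may range over any compact subinterval of $(0,1)$, apart from a set of measure smaller than any prescribed power of $1/N$. The value $A=1$ corresponds to closing the long bond. We find the profile and the frequency explicitly. The nonlinearity is soft, and the amplitudes approach an arithmetic progression as $A\to1$.

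## 1. Introduction

Above a critical strain, a Lennard-Jones (L-J) chain has a stable equilibrium with one long bond [1–4]. Near it, Chechin and Lapina [1] found oscillations which they called discrete breathers of new type. They simulated chains of 7, 19 and 27 particles at 10% strain. The motion was regular up to relative amplitude $0.4$, and for $N=7$ it was chaotic at $0.5$. As they point out, these objects are only quasi-breathers, since they are not exactly periodic.

Under a non-resonance condition, Lyapunov's centre theorem continues a normal mode to periodic orbits, as in the theory of $q$-breathers [5]. It gives no control of the amplitude as $N$ grows. Song and Xu [6] obtained such control for an optical mode whose higher harmonics lie outside the phonon band. Here, about $2N/\pi$ harmonics lie inside the band.

In the present work we construct exact, linearly stable breathers in a range of strains, with relative amplitude arbitrarily close to 1. We know of no earlier existence or stability proof for these objects at large amplitude.

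Several of our tools are standard. The splitting into resonant and non-resonant equations comes from the theory of completely resonant wave equations [7, 8]. We also use variation of eigenvalues with a parameter [9], Krein signatures [10], and a slope condition of Vakhitov–Kolokolov type [11]. The comparison with traditional breathers is left to the Conclusion.

## 2. Mathematical model

We consider $N$ unit masses with the nearest-neighbour potential $\varphi(r)=r^{-12}-r^{-6}$. Its minimum is at $a_0=2^{1/6}$, and $k=\varphi''(a_0)=18/a_0^2$. At strain $\eta$ the equations of motion are

$$\ddot X_j=\varphi'(r_j)-\varphi'(r_{j-1}),\qquad r_j=X_{j+1}-X_j,\qquad X_{j+N}=X_j+Na_0(1+\eta). \tag{1}$$

The centre of mass is kept fixed. Put

$$\ell=a_0(1+N\eta),\qquad h=\frac\pi N,\qquad \varepsilon=\frac{h\ell}2,\qquad \theta=\frac{48N}{\pi^2k\ell^8},$$

and write the short bonds as $r_j=a_0+\varepsilon z_j$, $1\le j<N$.

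On $\mathbb C^{N-1}$ we use the product $\langle z,v\rangle=\frac2N\sum z_j\bar v_j$. The vectors $s_m=(\sin mjh)_j$, $1\le m<N$, form an orthonormal basis. Define $\Gamma$ by

$$\Gamma s_m=\Omega_m^{-2}s_m,\qquad \Omega_m=\frac2h\sin\frac{mh}2 .$$

Thus $-h^2\Gamma^{-1}$ is the second difference with zero boundary values. Note that $2m/\pi\le\Omega_m\le m$ and $\Omega_m=m+O(h^2m^3)$.

Let $f$ be the vector with all entries $\pi/4$. Its coefficients $f_m=\langle f,s_m\rangle$ vanish for even $m$, while for odd $m$

$$f_m=\frac h2\cot\frac{mh}2=\frac{1+O(h^2m^2)}m\le\frac1m .$$

The long bond is $r_N=\ell(1-b)$, where $b=\langle z,f\rangle$.

By (1), $\ddot r_j$ is the second difference of $\varphi'(r_j)-\varphi'(r_N)$, a sequence that vanishes at $j=0$ and $j=N$. In the time $\tau=\omega h\sqrt k\,t$, system (1) is therefore equivalent to

$$z+\omega^2\Gamma z''+\varepsilon G(z)-\theta g(b)f=0. \tag{2}$$

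Here $G$ acts componentwise, and

$$G(z)=\frac{\varphi'(a_0+\varepsilon z)-k\varepsilon z}{k\varepsilon^2},\qquad g(b)=(1-b)^{-7}-2\ell^{-6}(1-b)^{-13}.$$

The Taylor series of $G$ converges absolutely on any fixed disc, uniformly for small $\varepsilon$.

Fix $0<\delta<7/144$ and assume that

$$N^{-7/8+\delta}\le\eta\le N^{-7/9-\delta}. \tag{3}$$

Then, for large $N$,

$$\theta\ge N^{-1},\qquad \theta+\varepsilon/\theta+h^2/\theta+\ell^{-6}\le CN^{-8\delta}. \tag{4}$$

Constants $c,C>0$ and symbols $o(1)$ are uniform in $\eta$ and in the amplitude. A quantity is *negligible* if it is $O(N^{-p})$ for every $p$. For periodic functions, inner products include the average over $\tau$.

## 3. Static structure of strained chains

An equilibrium with one long bond $r$ and $N-1$ short bonds $s$ satisfies

$$\varphi'(s)=\varphi'(r),\qquad Na_0\eta=(N-1)(s-a_0)+r-a_0 .$$

For large $r$, the first equation gives $s-a_0\sim6/(kr^7)$. The right side of the second is then smallest at $r^8\sim42N/k$. Hence the critical strain is

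$$\eta_c(N)\sim\frac8{7a_0}\Big(\frac{42}k\Big)^{1/8}N^{-7/8}.$$

The lower end of (3) thus exceeds $\eta_c$ by a factor of order $N^\delta$.

For a constant vector $z$ with equal entries, (2) is a scalar equation. By (4) and the contraction principle, it has a unique small root, which is $O(\theta)$. The Hessian of the potential energy there is a positive multiple of $1+O(\theta)$, so the equilibrium is stable. This is the static structure of [1], and we denote it by $X^{\rm st}$. Its long bond has length $\ell(1+O(\theta))$.

## 4. Exact discrete breathers

### 4.1. Main result

The shape of the breathers is governed by one oscillator:

$$\lambda F''+V'(F)=0,\quad F(0)=A,\quad F'(0)=0,\qquad V(F)=\frac{(1-F)^{-6}+(1+F)^{-6}-2}{12}. \tag{5}$$

For $0<A<1$ we choose $\lambda$ so that the first zero of $F$ is $\pi/2$, that is,

$$\lambda(A)=\frac{\pi^2}2\Big(\int_0^A\frac{dx}{\sqrt{V(A)-V(x)}}\Big)^{-2}. \tag{6}$$

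The function $F$ is analytic, even and *antiperiodic*: $F(\tau+\pi)=-F(\tau)$.

**Theorem.** *Fix $0<A_-<A_+<1$ and $M\ge1$. Let $N$ be sufficiently large and let $\eta$ satisfy (3). For every $A\in[A_-,A_+]$ outside a set of measure at most $N^{-M}$, the chain (1) has an exact periodic solution with the following properties.*

*(a) Its angular frequency is*
$$\varpi=\frac{\pi\sqrt k}N\sqrt{1-\theta\lambda(A)},$$
*which is a strictly decreasing function of $A$.*

*(b) With $x_j=(j-\frac12)h$, uniformly in $t$ and $1\le j\le N$,*
$$X_j(t)-X_j^{\rm st}=-\frac\ell4\big[F(x_j+\varpi t)+F(x_j-\varpi t)\big]+O(\ell N^{-\delta}).$$

*(c) The amplitude of particle $j$ is $\frac\ell2\big(|F(x_j)|+O(N^{-\delta})\big)$, and*
$$A\,\xi_j\le|F(x_j)|\le\Big(A+\frac{1-A}3\Big)\xi_j,\qquad \xi_j=\Big|1-\frac{2j-1}N\Big|.$$

*(d) The solution is linearly stable. The Floquet multiplier 1 has algebraic multiplicity two. All other multipliers are semisimple and have modulus one.*

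The two particles adjacent to the long bond oscillate with amplitude about $A\ell/2$. Their static displacement from the equidistant structure is about $\ell/2$. So $A$ has asymptotically the same meaning as in [1].

### 4.2. Properties of the profile

**Lemma 1.** *(i) We have $\lambda>7$ and $d\lambda/dA>0$.*

*(ii) For $0\le x\le\pi/2$,*
$$A\Big(1-\frac{2x}\pi\Big)\le F(x)\le\Big(A+\frac{1-A}3\Big)\Big(1-\frac{2x}\pi\Big),\qquad \max_\tau|F(x+\tau)+F(x-\tau)|=2F(x).$$

*(iii) Regard $F$ as a function of $\lambda\in\Lambda=\lambda([A_-,A_+])$, and let $H=-\lambda\partial_\tau^2-V''(F)$ act on antiperiodic functions. Then $H$ is invertible on even functions, and $\langle F',\partial_\lambda F'\rangle>0$. There are $B,c>0$ such that, for all complex antiperiodic $\psi$,*
$$\langle H\psi,\psi\rangle+B|\langle\psi',F'\rangle|^2+B|\langle\psi',\partial_\lambda F\rangle|^2\ge c\|\psi'\|^2. \tag{7}$$

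*Proof.* (i) We have $V(x)=\sum_{j\ge1}v_jx^{2j}$ with $v_j>0$ and $v_1=7/2$. The integral in (6) equals
$$\int_0^1\Big(\sum_jv_jA^{2j-2}(1-x^{2j})\Big)^{-1/2}dx .$$
It has negative derivative in $A$, and it gives $\lambda=7$ at $A=0$.

(ii) Put $p=(1-x)^{-1}$ and $q=(1+x)^{-1}$. Since $p+q=2pq$,
$$(p^6+q^6-2)(p^8+q^8)=(p^7-q^7)^2+4p^8q^8-2(p^8+q^8).$$
This gives
$$\frac76V'^2-VV''=\frac7{12}\,\frac{(1+x)^8+(1-x)^8-2}{(1-x^2)^8}\ge0. \tag{8}$$
Hence $V^{-1/6}$ is convex on $(0,1)$. It vanishes at 1, so
$$V(x)/V(A)\le\big((1-A)/(1-x)\big)^6\qquad(0<x<A).$$
Use (5), (6) and the substitution $u=((1-x)/(1-A))^3$ to obtain
$$\frac\pi2|F'(\pi/2)|=\int_0^A\frac{dx}{\sqrt{1-V(x)/V(A)}}\le A+\frac{1-A}3\int_1^\infty\Big(\frac1{\sqrt{1-u^{-2}}}-1\Big)du=A+\frac{1-A}3 .$$
On $[0,\pi/2]$ the function $F$ is concave, so it lies between its chord and its tangent at $\pi/2$. This proves the two bounds.

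Next, $F(x+\tau)+F(x-\tau)$ is the integral of $-F'$ over $[x+\tau,\pi-x+\tau]$. The function $-F'$ is positive, symmetric and unimodal on $(0,\pi)$, and negative on $(\pi,2\pi)$. The integral is therefore largest at $\tau=0$, and it changes sign under $\tau\to\tau+\pi$.

(iii) Put $\mathcal E=V(A)$ and $W(\mathcal E)=\int_0^A\sqrt{\mathcal E-V}\,dx$. By (5) and (6),
$$\int_0^{\pi/2}F'^2d\tau=\frac2\pi\,\frac{d(W^2)}{d\mathcal E}.$$
Let $\chi$ be the inverse function of $V$ on $[0,1)$. Integration by parts gives $W=\sqrt{\mathcal E}\,Y$, where
$$Y(\mathcal E)=\frac12\int_0^1\chi(\mathcal Es)(1-s)^{-1/2}ds .$$
By (8), $2\chi'(u)+u\chi''(u)=(2V'^2-VV'')/V'^3>0$. Hence $2Y'+\mathcal EY''>0$, and
$$(W^2)''=2Y(2Y'+\mathcal EY'')+2\mathcal EY'^2>0 .$$
Together with (i), this proves $\langle F',\partial_\lambda F'\rangle>0$.

Odd antiperiodic functions satisfy Dirichlet–Neumann conditions on $(0,\pi/2)$. There $F'$ has one sign and $HF'=0$. So $H\ge0$ on odd functions, with kernel spanned by $F'$. The last term of (7) is positive on this kernel.

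Even antiperiodic functions satisfy Neumann–Dirichlet conditions. The second eigenfunction has an interior zero $\tau_1$, so its eigenvalue is the lowest Dirichlet eigenvalue on $(\tau_1,\pi/2)$. That eigenvalue strictly exceeds the lowest Dirichlet–Neumann eigenvalue on $(0,\pi/2)$, which is zero.

Differentiating (5) gives $H\partial_\lambda F=F''$. Thus $\langle H\partial_\lambda F,\partial_\lambda F\rangle=-\langle F',\partial_\lambda F'\rangle<0$. On even functions, $H$ is consequently invertible and has exactly one negative eigenvalue. It is positive on the $H$-orthogonal complement of $\partial_\lambda F$, which is the space $\langle\psi',F'\rangle=0$.

So $\langle H\psi,\psi\rangle>0$ for every $\psi\ne0$ on which both added terms of (7) vanish. If (7) failed for all $B$ and $c$, a weak $H^1$ limit of counterexamples with $\|\psi'\|=1$ would contradict this. ∎

### 4.3. Quasi-breathers of high accuracy

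From now on $\omega^2=1-\theta\lambda$ and $n_0=\lceil\log^2N\rceil$. For $z=\sum z_ne^{in\tau}$ put $\|z\|_\rho=\sum e^{\rho|n|}\max_j|z_{n,j}|$. This is an algebra norm.

Write $F=\sum_{m\text{ odd}}F_m\cos m\tau$ and set
$$z^0_j=\sum_mmF_m\cos m\tau\,\sin mjh=-\tfrac12\big[F'(jh+\tau)+F'(jh-\tau)\big].$$

**Lemma 2.** *There is $\rho>0$ with the following property. For $\lambda$ in a fixed complex neighbourhood of $\Lambda$, there is an even trigonometric polynomial $z_a$ of degree at most $n_0$ such that $\|z_a-z^0\|_\rho\le CN^{-\delta}$ and the left side of (2) at $z_a$ is negligible in $\|\cdot\|_{\rho/2}$. It is holomorphic in $\lambda$ and real for real $\lambda$.*

*Proof.* Choose the neighbourhood and $\rho$ so that $F$ is holomorphic, bounded and separated from 1 for $|\operatorname{Im}\tau|\le2\rho$. We solve the harmonics $|n|\le n_0$ of (2) in the invariant subspace $z_{N-j}=z_j$, where only odd $m$ occur.

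Write
$$z=\sum_{m\le n_0}m\beta_m\cos m\tau\,s_m+y,$$
where $y$ has no components $\cos m\tau\,s_m$. Give $\beta=\sum\beta_m\cos m\tau$ the norm $\sum me^{\rho m}|\beta_m|$.

For $m\ne|n|$ and $|n|\le n_0$ we have $|\Omega_m-\omega|n||\ge c\,|m-|n||$. Therefore
$$\big|(1-\omega^2n^2/\Omega_m^2)^{-1}-1\big|\le Cn_0/|m-|n||.$$
By Cauchy–Schwarz in $m$, the inverse $R$ of $1+\omega^2\Gamma\partial_\tau^2$ on these components has norm at most $Cn_0$ in $\|\cdot\|_\rho$.

Apply $R$ to the non-resonant equations and divide the resonant ones by $\theta$. By (4), on a fixed small ball about $(\beta,y)=(F,0)$, the resulting map differs by $O(N^{-\delta})$ from
$$(\beta,y)\mapsto\Big(\big(\lambda m\beta_m-m^{-1}[(1-\beta-\langle y,f\rangle)^{-7}]_m\big)_{m\le n_0},\;y\Big).$$
Here $F$ is truncated at degree $n_0$, and $[\cdot]_m$ is the coefficient of $\cos m\tau$. The first component is measured in $\ell^1$ with weight $e^{\rho m}$.

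The odd harmonics of $(1-F)^{-7}$ are those of $V'(F)$. So by (5) this map is negligible at $(F,0)$.

Its derivative there is block triangular. One diagonal block is the identity. In the variables $m\beta_m$, the other is the truncation of $|\partial_\tau|^{-1}H|\partial_\tau|^{-1}$ on even functions. This operator is $\lambda$ plus a compact operator, and it is injective by Lemma 1. Its truncations thus have uniformly bounded inverses, after shrinking the neighbourhood of $\Lambda$ if necessary.

Cauchy's estimates and the contraction principle give a unique zero within $O(N^{-\delta})$ of $(F,0)$. It is holomorphic in $\lambda$ and real for real $\lambda$. The residual consists of the harmonics $|n|>n_0$ of $\varepsilon G-\theta gf$, so it is $O(e^{-\rho n_0/2})$ in $\|\cdot\|_{\rho/2}$. ∎

By Cauchy's estimates, these bounds also hold for derivatives in $\lambda$. Below, $\lambda\in\Lambda$.

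### 4.4. The linearized problem

Put $Z=(z,\omega\Gamma^{1/2}z')$, $D=-i\partial_\tau$ and $J(v,y)=(-i\Gamma^{1/2}y,\,i\Gamma^{1/2}v)$. The matrix $J$ is Hermitian and purely imaginary. Equation (2) becomes
$$Z+(\varepsilon G-\theta gf,\,0)=\omega DJZ .$$

For a $2\pi$-periodic $z$, define
$$L[z](\sigma)=1+E[z]-\omega(D+\sigma)J,\qquad E[z](v,y)=\big(\varepsilon G'(z)v-\theta g'(b)\langle v,f\rangle f,\;0\big).$$
If $z$ is a solution, $e^{2\pi i\sigma}$ is a Floquet multiplier exactly when $L[z](\sigma)$ has a periodic null vector. The *Krein form* is $K(w)=\langle Jw,w\rangle$. It vanishes on real vectors.

Put $p_1=DZ_a$ and $p_2=\partial_\lambda Z_a$. Differentiating the equation and using Lemma 2, we obtain, up to negligible errors,
$$L[z_a](0)p_1=0,\qquad L[z_a](0)p_2=(\partial_\lambda\omega)Jp_1,\qquad \partial_\lambda\omega=-\theta/(2\omega). \tag{9}$$

We replace $E[z_a]$ by a more convenient operator $\tilde E$. First delete its Fourier coefficients of order greater than $n_0$, which is a negligible change. Then add
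$$w\mapsto\theta B\sum_{i=1,2}\langle w,Jp_i\rangle Jp_i. \tag{10}$$
The operator $\tilde E$ is real and self-adjoint, and $\|\tilde E\|+\|\partial_\lambda\tilde E\|\le C\theta$. It couples only harmonics that differ by at most $2n_0$. The term (10) involves only $|n|\le n_0$. Set
$$\tilde L(\sigma)=1+\tilde E-\omega(D+\sigma)J,\qquad 0\le\operatorname{Re}\sigma\le\tfrac12,\quad|\operatorname{Im}\sigma|\le1 .$$

For $0<|m|<N$ let $\mathbf e_m=(s_{|m|},\,i\operatorname{sgn}(m)s_{|m|})/\sqrt2$, and put $\Omega_{-m}=-\Omega_m$. Then $J\mathbf e_m=\mathbf e_m/\Omega_m$. In the basis $e^{in\tau}\mathbf e_m$, the operator $d=\tilde L-\tilde E$ is diagonal, with entries
$$d(n,m)=1-\omega(n+\sigma)/\Omega_m .$$

Put $\nu=n_0^3$. Every fixed power of $\nu$ is $o(N^{\delta})$. For $|n|\le2\nu^4$ we have
$$|d(n,m)|\ge c\nu^{-4}\quad(m\ne n),\qquad \operatorname{Re}d(n,n)=\frac{\theta\lambda}2-(1+o(1))\frac{\operatorname{Re}\sigma}n+o(\theta). \tag{11}$$
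The first bound follows from $|m-n-\operatorname{Re}\sigma|\ge\frac12$ when $|m|\le8\nu^4$, and from $|\Omega_m|\ge2|m|/\pi$ otherwise.

The following intervals of harmonics will be called *barriers*:

- $[-2\nu^4,-\nu^4]$ and $\pm[2N,\infty)$, for every $\sigma$;
- $[\nu^4,2\nu^4]$, if $\operatorname{Re}\sigma\le\theta\nu^2$;
- $[-2\nu^4,2\nu]$, if $\operatorname{Re}\sigma>\theta\nu^2$.

The *interior* of a barrier consists of the harmonics at distance greater than $2n_0^2$ from its complement. We write $P_I$ for the projection onto the harmonics in $I$.

**Lemma 3.** *Let $r$ be a fixed negative power of $N$, up to a constant factor. Let $w$ be a unit vector supported in an interval $I\subseteq\mathbb Z$, with $\|P_I\tilde Lw\|\le r$. Then the part of $w$ in the interior of any barrier has norm at most $Cr/\theta$.*

*Proof.* On a barrier $S$ we have $|d|\ge\theta$. For the finite barriers this follows from (11) and $\lambda>7$. On the infinite ones, $|d|\ge1$. In the last case of the list we also have $|d|\ge\theta\nu/3$ for $|n|\le2\nu$.

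We claim that
$$\big\||d|^{-1/2}P_S\tilde EP_S|d|^{-1/2}\big\|\le\tfrac12 .$$
This is clear for the infinite barriers. For the finite ones, the term with $G'$ contributes $O(\varepsilon/\theta)$. The term with $g'$ contributes at most
$$C\theta\max_{n\in S}\sum_m\frac{f_{|m|}^2}{|d(n,m)|}\le C\theta\nu^4+\frac C\nu .$$
The term (10) occurs only in the last case, where it contributes $O(1/\nu)$. This proves the claim.

Let $\alpha_i$ be the norm of $|d|^{1/2}w$ on the harmonics of $S$ at distance greater than $2n_0i$ from its complement. We have $dw=P_I\tilde Lw-P_I\tilde Ew$. This gives $\alpha_0^2\le\|dw\|\le1$ and
$$\alpha_{i+1}\le\tfrac12\alpha_i+\theta^{-1/2}r .$$
After $n_0$ steps, the required norm is at most $\theta^{-1/2}2^{-n_0}+2r/\theta$. The first term is negligible. ∎

Lemma 3 allows us to *cut* a vector at any harmonic whose $2n_0$-neighbourhood lies in the interior of a barrier. The coupling across the cut has size at most $C\theta\cdot r/\theta$. So if $\|\tilde Lw\|\le r$, each piece $w'$ satisfies $\|\tilde Lw'\|\le Cr$. Likewise, if both ends of $I$ are such harmonics, then $\|P_I\tilde Lw\|\le r$ implies $\|\tilde Lw\|\le Cr$.

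Put $n_c=\lceil3\nu^4/2\rceil$, $I^+=(-n_c,3N]$ and $I^-=[-3N,-n_c]$. Let $L^\pm$ be the compressions of $\tilde L$ to these intervals.

**Lemma 4.** *Let $w$ be a unit vector supported in $I^\pm$, with $\|L^\pm w\|\le N^{-10}$. Then $\pm K(w)\ge c/N$. If $\sigma$ is real, then also*
$$Q(w):=\langle(\partial_\lambda\tilde L)w,w\rangle+\omega\theta\nu^3K(w)\ge\theta/4 .$$

*Proof.* By the preceding remarks, $\|\tilde Lw\|\le CN^{-10}$. For $I^-$ we call the whole vector a *high piece*. For $I^+$ we cut $w$ into a *low piece* and a high piece. The cut is at $n_c$ if $\operatorname{Re}\sigma\le\theta\nu^2$, and at $\nu$ otherwise. In the latter case the low piece lies in the interior of a barrier, so its norm is $O(N^{-9})$.

The form $K$ is additive over pieces. The cross terms of $Q$ are $O(N^{-9})$, since they involve only harmonics near the cut. Pieces of norm less than $N^{-5}$ contribute $O(N^{-9})$ to both forms and may be discarded. It suffices to estimate a remaining piece, which we normalize and again call $w$. It satisfies $\|\tilde Lw\|\le CN^{-5}$.

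For real $\sigma$, use $\omega(D+\sigma)J=1+\tilde E-\tilde L$ to get
$$\langle(\partial_\lambda\tilde L)w,w\rangle=\frac\theta2+o(\theta)+\langle(\partial_\lambda\tilde E)w,w\rangle. \tag{12}$$

*High pieces.* Their harmonics have one sign and satisfy $\nu\le|n|\le3N$. We have
$$\omega K(w)=\langle(D+\sigma)^{-1}(1+\tilde E)w,w\rangle+O(N^{-5}).$$
The norms of the Fourier coefficients of $E[z_a]$ have sum $O(\theta)$, and coupled harmonics have ratio $1+o(1)$. Hence
$$K(w)=\pm(1+o(1))\,\||D|^{-1/2}w\|^2 .$$
So $\pm K(w)\ge c/N$. For $I^-$ we also get $|K(w)|\le C\nu^{-4}$.

On the components with $|m|\le\nu/2$ we have $|d|\ge\frac12$, so this part of $w$ is $O(\theta)$. The part of $f$ with $m>\nu/2$ has norm $O(\nu^{-1/2})$. The last term of (12) is therefore $O(\varepsilon)+o(\theta)=o(\theta)$. It follows that $Q(w)\ge\theta/3$ for either sign.

*Low pieces.* Here $|n|\le n_c$ and $\operatorname{Re}\sigma\le\theta\nu^2$. By (11), the part of $w$ with $m\ne n$ has norm $O(\theta\nu^4)$. It changes $\langle\tilde L(0)w,w\rangle$ by $O(\theta^2\nu^{12})=o(\theta)$.

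Write the rest of $w$ as
$$T\psi=\sqrt2\sum_{m\ne0}|m|\psi_me^{im\tau}\mathbf e_m,\qquad \psi=\sum\psi_me^{im\tau},$$
so that $\|T\psi\|^2=2\|\psi'\|^2$. Lemma 2 gives $p_1=TDF+o(1)$ and $p_2=T\partial_\lambda F+o(1)$, with $F$ truncated at degree $n_0$. Also, for bounded $\|\psi'\|$ and $\|\chi'\|$,
$$\langle T\psi,JT\chi\rangle=2\langle D\psi,\chi\rangle+o(1). \tag{13}$$

Split $\psi=\psi_o+\psi_e$ into odd and even harmonics. The first component $v$ of $T\psi$ satisfies $\langle v,f\rangle=\psi_o+o(1)$ as a function of $\tau$. The function $|\psi_o|^2$ is $\pi$-periodic, and the $\pi$-periodic part of $7(1-F)^{-8}$ is $V''(F)$. Consequently,
$$\theta^{-1}\langle\tilde L(0)w,w\rangle=\lambda\|\psi_e'\|^2+\langle H\psi_o,\psi_o\rangle+4B|\langle\psi_o',F'\rangle|^2+4B|\langle\psi_o',\partial_\lambda F\rangle|^2+o(1).$$
By (7), this is at least $c$.

On the other hand, $\langle\tilde L(0)w,w\rangle=\sigma\omega K(w)+O(N^{-5})$. Taking real parts gives $K(w)\ge c\nu^{-2}$. Then (12) gives $Q(w)\ge c\theta\nu-C\theta\ge\theta/3$. ∎

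### 4.5. Exclusion of resonances

Put $\gamma=N^{-M-10}$. Call $\lambda$ *bad* if, for some $\sigma\in[0,\frac12]$, both $L^+$ and $L^-$ have an eigenvalue in $[-\gamma,\gamma]$.

**Lemma 5.** *The bad values have measure $O(N^{-M-5})$. If $\lambda$ is not bad, every unit vector with $\|\tilde L(\sigma)w\|\le\gamma^3$ has $K(w)\ne0$. In particular,*
$$\|\tilde L(0)w\|\ge\gamma^3\|w\|\quad\text{for all }w. \tag{14}$$

*Proof.* For real $\sigma$, let $\mu_i^\pm(\lambda,\sigma)$ be the ordered eigenvalues of the Hermitian matrices $L^\pm$. Each matrix has at most $8N^2$ of them.

Fix $i$ and $j$. Suppose that $|\mu_i^+|,|\mu_j^-|\le\gamma$ at two points $(\lambda_1,\sigma_1)$ and $(\lambda_2,\sigma_2)$, with $\lambda_1<\lambda_2$. Join the points by a segment of slope $\kappa=d\sigma/d\lambda$. Along it the eigenvalues are piecewise analytic, and their derivatives have the form
$$Q(w)-\omega(\kappa+\theta\nu^3)K(w),$$
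where $w$ is a corresponding unit eigenvector.

Choose $\mu=\mu_i^+$ if $\kappa\le-\theta\nu^3$, and $\mu=\mu_j^-$ otherwise. By Lemma 4, $d\mu/d\lambda\ge\theta/4$ whenever $|\mu|\le N^{-10}$. Hence $\mu$ stays in $[-\gamma,\gamma]$ along the whole segment, and $\lambda_2-\lambda_1\le8\gamma/\theta$. Summing over $i$ and $j$ proves the measure bound.

Now let $\lambda$ not be bad and let $\|\tilde L(\sigma)w\|\le\gamma^3$. Cut $w$ into $w^\pm=P_{I^\pm}w$ and a remainder. By Lemma 3, the remainder has norm $O(\gamma^3/\theta)$, and $\|\tilde Lw^\pm\|\le C\gamma^3$.

One of $w^\pm$ has norm at least $\frac12$, and Lemma 4 applies to it. Since
$$\operatorname{Im}\langle\tilde Lw^\pm,w^\pm\rangle=-\omega\operatorname{Im}\sigma\;K(w^\pm),$$
we obtain $|\operatorname{Im}\sigma|\le CN\gamma^3$. Thus $\|L^\pm(\operatorname{Re}\sigma)w^\pm\|\le CN\gamma^3$ for both signs.

If both pieces had norm at least $\gamma$, then $\lambda$ would be bad. So one of them has norm less than $\gamma$, and $|K(w)|\ge c/N-C\gamma^2>0$.

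Finally, $\tilde L(0)$ is real and $K$ vanishes on real vectors. This gives (14) for the real and imaginary parts of $w$, and hence for $w$. ∎

### 4.6. Proof of the Theorem

We discard the amplitudes for which $\lambda(A)$ is bad. By Lemmas 1 and 5, they have measure at most $N^{-M}$.

*Existence.* Call $w=(v,y)$ *reversible* if $v$ is even and $y$ is odd in $\tau$. The self-adjoint operator $L[z_a](0)$ preserves this subspace. For reversible $w$, parity gives $\langle w,Jp_2\rangle=0$. By (9),
$$\theta|\langle w,Jp_1\rangle|\le C\|L[z_a](0)w\|+(\text{negligible})\,\|w\| .$$
These two relations control the added term (10). Then (14) yields
$$\|w\|\le C\gamma^{-3}\|L[z_a](0)w\|\qquad(w\text{ reversible}). \tag{15}$$

Let $\mathcal L$ be the linearization of (2) at $z_a$. For even $v$, the vector $w=(v,\omega\Gamma^{1/2}v')$ is reversible, and $L[z_a](0)w=(\mathcal Lv,0)$. Since $\|\Gamma^{-1}\|\le N^2$, the self-adjoint operator $\mathcal L$ has an inverse from even $L^2$ functions to $H^2$, of norm at most $CN^2\gamma^{-3}$.

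The nonlinear remainder of (2) is quadratic from $H^2$ to $L^2$, with constants bounded by a power of $N$. The residual of $z_a$ is negligible. The contraction principle therefore gives an exact real, even, $2\pi$-periodic solution $z$ of (2), with $z-z_a$ negligible in $H^2$.

Statement (a) follows from $\tau=\omega h\sqrt k\,t$ and Lemma 1(i). Summing $r_j=a_0+\varepsilon z^0_j+O(\varepsilon N^{-\delta})$ with the centre of mass fixed gives (b). Statement (c) follows from (b) and Lemma 1(ii).

*Stability.* Write $L=L[z]$ and $E=E[z]$. The vector $\hat p_1=DZ$ satisfies $L(0)\hat p_1=0$ exactly. The bound (15) persists for $L(0)$, and $J\hat p_1$ is reversible. So there is a reversible $\hat p_2$ with
$$L(0)\hat p_2=(\partial_\lambda\omega)J\hat p_1 .$$
By (9), both differences $\hat p_i-p_i$ are negligible.

Along a solution $u$ of the linearized system $(1+E)u=\omega DJu$, the form $\langle Ju,u\rangle$ is conserved. Also, $\langle(1+E)u,u\rangle$ has derivative $\langle E'u,u\rangle=O(\theta)\|u\|^2$. Thus every multiplier $\mu=e^{2\pi i\sigma}$ has $|\operatorname{Im}\sigma|\le C\theta$. By complex conjugation we may assume $0\le\operatorname{Re}\sigma\le\frac12$.

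Suppose that $\mu\ne1$ and $L(\sigma)w=0$, with $\|w\|=1$. Pairing this equation first with $\hat p_1$ and then with $\hat p_2$ gives
$$\langle w,J\hat p_1\rangle=\langle w,J\hat p_2\rangle=0 .$$
Hence $\tilde L(\sigma)w$ is negligible, and Lemma 5 gives $K(w)\ne0$.

The conserved form is therefore non-zero on every eigenvector $u$ of the monodromy matrix $\mathcal M$ with eigenvalue $\mu$. Its conservation forces $|\mu|=1$. If $\mathcal Mu_1=\mu u_1+u$, conservation of $\langle Ju_1,u\rangle$ would give $\langle Ju,u\rangle=0$. So $\mu$ is semisimple.

It remains to treat $\mu=1$. We have $\langle\hat p_1,J\hat p_1\rangle=0$. By (13) and Lemma 1(iii),
$$\langle\hat p_1,J\hat p_2\rangle=2\langle F',\partial_\lambda F'\rangle+o(1)\ne0. \tag{16}$$
If $L(0)w=0$, pairing with $\hat p_2$ gives $\langle w,J\hat p_1\rangle=0$. After subtracting a multiple of $\hat p_1$, we also have $\langle w,J\hat p_2\rangle=0$. Then (14) forces $w=0$, so the kernel is spanned by $\hat p_1$.

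The vectors $\hat p_1,\hat p_2$ give a Jordan chain of length two. To prolong it, one would need $J(\hat p_2+\alpha\hat p_1)$ to be orthogonal to $\hat p_1$ for some $\alpha$. This is excluded by (16). Statement (d) follows. ∎

## 5. Conclusion

In the range (3), the breathers of [1] exist as exact, linearly stable periodic solutions. Their relative amplitude has no stability ceiling below 1, apart from the small exceptional set of the Theorem. The long bond oscillates between about $(1-A)\ell$ and $(1+A)\ell$. Depending on the strain, the core amplitude ranges from order $N^{1/8+\delta}$ to order $N^{2/9-\delta}$ interparticle distances.

These solutions differ from the Sievers–Takeno and Page modes [12, 13], which are staggered and localized on a few sites. They are standing waves of the whole chain, shaped by the attraction across the long bond. As $A\to1$, the potential $V$ acts as a pair of rigid walls and $F$ becomes a triangular wave. This explains the arithmetic progression of amplitudes and gives the error bound in part (c).

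The Theorem is asymptotic, and we have not computed how large $N$ must be. In particular, it does not cover the short chains at 10% strain simulated in [1]. The upper bound in (3) ensures that the nonlinearity of the long bond dominates that of the short bonds. Existence at large amplitude for fixed strain as $N\to\infty$, and nonlinear stability, remain open.
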